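# Exact large-momentum correlations in a trapped one-dimensional Bose gas at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the correlations in the high-momentum tail of a trapped one-dimensional Bose gas, for any atom number, any finite contact interaction and any temperature. No Bogoliubov or local-density approximation is made. We prove that at large momenta the many-body wave function is a finite sum over forests, and deduce the leading behaviour of correlation functions of every order. The Hanbury Brown and Twiss peak is the structure factor of the contact density. It stands on a background to which three-body clusters contribute, so that in equilibrium its height is strictly less than twice the background. For repulsive interactions it has negative wings. The peak at opposite momenta is the centre-of-mass momentum distribution of pairs in contact, and at fixed atom number it broadens without bound with temperature. In the mean-field limit the chaotic value 2 is recovered, and the two linewidths of a Thomas-Fermi condensate of radius $L$ are $\sqrt3/(2L)$ and $\sqrt{10}/(4L)$.

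## I. Introduction

Coincidence counting reveals properties of a source that its average intensity does not. In the Hanbury Brown and Twiss (HBT) effect, the height of the bunching peak tests the statistics of the field and its width measures the size of the emitter [1]. Both have been observed with atoms, up to high orders of correlation [2,3].

Single-atom detection has since reached the quantum depletion of interacting condensates. Experiments have resolved its bunching at equal momenta [4] and its pairing at opposite momenta [5]. They have also shown that the correlations become non-Gaussian as interactions grow [6].

For a trapped one-dimensional condensate, Butera, Clément and Carusotto [7] computed both peaks numerically within Bogoliubov theory. They found a bunching amplitude equal to 2, and linewidths that scale in the depletion tail as the inverse condensate radius. They left open the regimes where the quasiparticles interact.

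Results beyond that theory cover particular limits. Long-wavelength and classical-field methods describe low momenta [8,9]. For impenetrable bosons, a short-distance expansion in the thermodynamic limit gives chaotic statistics in the tail [10]. At arbitrary coupling, the one-body tail is known to be fixed by the contact [11,12]. For three-dimensional fermions, the centre-of-mass distribution of close pairs was introduced in [13], and its tail was related to a three-body contact in [14]. Our formulas for the opposite-momentum peak are the one-dimensional bosonic counterparts of these last results. To our knowledge, the HBT peak and the higher correlations of the tail have not been obtained at finite coupling.

In this work we derive them from the exact Schrödinger equation. All results are limits of large momentum at fixed atom number, coupling and temperature. In that regime we obtain the full line shapes of both peaks, show which conclusions of [7] survive beyond weak coupling, and find its linewidth prefactors in closed form.

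The paper is organized as follows. Section II introduces the model and the notation. Section III establishes the large-momentum form of the wave function, and Sec. IV applies it to correlations of any order. Section V contains the main results on the bunching peak (V A), the opposite-momentum peak (V B) and the weakly interacting condensate (V C). We conclude in Sec. VI.

## II. The physical system and the contact description

### A. The physical system

We consider $N\ge2$ bosons with the Lieb-Liniger interaction [15]. In units $\hbar=2m=1$,

$$H=\sum_j\left[-\partial_j^2+\Omega^2x_j^2+U(x_j)\right]+2c\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

The trap frequency is $\omega_x=2\Omega>0$. The coupling $c=mg_{\rm 1D}/\hbar^2$ is finite, nonzero and of either sign. We allow an additional real potential $U(x)=\int e^{iqx}d\mu(q)$, where $|\mu|$ has finite moments of all orders. This covers optical lattices and Gaussian barriers.

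The inequality $\delta(x)\le(-\partial^2+\kappa^2)/2\kappa$, valid for all $\kappa>0$, defines $H$ as a quadratic form on the form domain of the oscillator. It also gives ${\rm Tr}\,e^{-\beta H}<\infty$ for all $\beta>0$. The state may be any mixture of bosonic eigenstates with finite energy moments of all orders, in particular the canonical state at any temperature.

With $\hat a(k)=\int dx\,e^{-ikx}\hat\Psi(x)$, we define

$$G^{(n)}(k_1,\dots,k_n)=\Big\langle:\prod_{j=1}^n\hat a^\dagger(k_j)\hat a(k_j):\Big\rangle,\qquad g^{(n)}=\frac{G^{(n)}}{\prod_jG^{(1)}(k_j)}.$$

The Fourier transform $\tilde\psi(p)=\int d^Nx\,e^{-ip\cdot x}\psi(x)$ of a normalized eigenfunction obeys

$$(|p|^2-\Omega^2\Delta_p-E)\tilde\psi=-\mathcal W\tilde\psi,\qquad \mathcal W=2c\sum_{i<j}I_{ij}+\mathcal U.\tag{2}$$

Here the $e_j$ are the unit vectors of $\mathbb R^N$, and

$$I_{ij}f(p)=\int\frac{dq}{2\pi}f\big(p+q(e_i-e_j)\big),\qquad \mathcal Uf(p)=\sum_j\int d\mu(q)\,f(p-qe_j).$$

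### B. The contact correlators

The results involve the $j$-body contacts $\mathcal C_j=\langle\hat{\mathcal C}_j\rangle$, where $\hat{\mathcal C}_j=\int dx\,\hat\Psi^{\dagger j}\hat\Psi^j$, and the two functions

$$S(q)=\int dx\,dy\,e^{iq(x-y)}\big\langle\hat\Psi^{\dagger2}(x)\hat\Psi^{\dagger2}(y)\hat\Psi^2(y)\hat\Psi^2(x)\big\rangle,\tag{3}$$

$$P(Q)=\int dx\,dy\,e^{iQ(x-y)}\big\langle\hat\Psi^{\dagger2}(x)\hat\Psi^2(y)\big\rangle.\tag{4}$$

The first is the normal-ordered structure factor of the contact density. The second is the momentum distribution of pairs in contact, with $\int P\,dQ/2\pi=\mathcal C_2$. Lemma 2 below implies that all these quantities are finite.

We assume $\mathcal C_2>0$. In equilibrium $\mathcal C_j>0$ for every $j\le N$, because the ground-state wave function is strictly positive.

### C. Forests in momentum space

A forest $F$ is a graph without cycles on $\{1,\dots,N\}$, isolated vertices being allowed. Set $I_F=\prod_{ij\in F}I_{ij}$. Then $I_F\tilde\psi$ is the Fourier transform of $\psi$ restricted to configurations where the particles of each component coincide. It depends on $F$ only through its components, and on $p$ only through their total momenta.

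We call $F$ *balanced* for $\nu\in\mathbb R^N$ if the $\nu_i$ sum to zero on every component. The *flow* $\nu_e$ through an edge is then the sum of the $\nu_i$ on one side of it, defined up to a sign.

If $\sum_i\nu_i=0$, let $r(\nu)$ be the least number of edges of a balanced forest, and let $\mathcal F(\nu)$ be the set of balanced forests with that many edges. These have no vanishing flow, since such an edge could be deleted. If $\sum_i\nu_i\ne0$, we set $r(\nu)=N+1$.

## III. The wave function at large momenta: general theory

The Schrödinger equation cannot simply be iterated at large momenta, because $I_{ij}$ integrates over a whole line. We first find a bound that this integration preserves, and then extract the limit.

### A. A weight built from spanning trees

Let $\kappa\ge1$, $\mathcal L(k)=1/(k^2+\kappa^2)$, $D(p)=|p|^2+\kappa^2$ and $p_{\rm tot}=\sum_ip_i$. For a spanning tree $\tau$, let $p_e$ be the flows of the vector with entries $p_i-p_{\rm tot}/N$. Together with $p_{\rm tot}$, they are linear coordinates on $\mathbb R^N$. Define

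$$w=\sum_\tau w_\tau,\qquad w_\tau(p)=\mathcal L(p_{\rm tot})^{N+1}\prod_{e\in\tau}\mathcal L(p_e).\tag{5}$$

This weight is bounded and integrable. With constants independent of $\kappa$, it satisfies

$$|\Delta w|\le Cw,\qquad w(p+p')\le C(1+|p'|)^{4N}w(p).\tag{6}$$

**Lemma 1.** (a) One has $I_{ij}w\le(C/\kappa)Dw$, where $C$ depends only on $N$.

(b) Let $X\subset\mathbb R^N$ be a linear subspace and $\nu,s\in\mathbb R^N$. There are a finite set $Z\subset X$ and a function $\eta$ on $X$ such that, for all $y\in X$ and $K\ge1$,

$$w(K\nu+s+y)\le\sum_{z\in Z}K^{-2r(\nu+z)}\,\eta(y-Kz).\tag{7}$$

The function $\eta$ is a finite sum of products of Lorentzians, each product running over a complete set of coordinates on $X$. It is therefore bounded, integrable and zero at infinity, and its integrals along any subspace are bounded.

*Proof.* Fix a tree and a point $p$ of an affine space $p_0+X$. Go through the $N$ coordinates of the tree in order of increasing absolute value at $p$. Keep each one whose restriction to $X$ is linearly independent of those already kept. The kept coordinates form a basis $\mathcal B$ of the linear forms on $X$, and they all vanish at a unique point $p^*\in p_0+X$.

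A discarded coordinate $\lambda$ agrees on $X$ with a combination $\sum_b\alpha_b\lambda_b$ of kept ones with $|\lambda_b(p)|\le|\lambda(p)|$. Hence $\lambda(p^*)=\lambda(p)-\sum_b\alpha_b\lambda_b(p)$ is at most $C|\lambda(p)|$ in absolute value. This gives $\mathcal L(\lambda(p))\le C\mathcal L(\lambda(p^*))$, uniformly in $\kappa$. Summing over the possible bases,

$$w_\tau(p)\le C\sum_{\mathcal B}\big(\text{factors in }\mathcal B\text{, at }p\big)\big(\text{other factors, at }p^*_{\mathcal B}\big).\tag{8}$$

For (a), take $X=\mathbb R(e_i-e_j)$. A basis is a single edge $e_0$ on the path from $i$ to $j$, and its factor integrates to $1/2\kappa$. Let $\tau'$ be the tree obtained by replacing $e_0$ with $ij$. Since the flow through $e_0$ vanishes at $p^*$, the remaining flows of $\tau$ at $p^*$ equal those of $\tau'$ at $p_0$. The other factors thus equal $w_{\tau'}/\mathcal L(p_{ij})$ at $p_0$, which is at most $CDw_{\tau'}$.

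For (b), take $p_0=K\nu+s$. Then $p^*=K(\nu+z)+s^*$, with $z\in X$ and $s^*$ independent of $K$. The factors in $\mathcal B$ depend only on $y-Kz$, and they provide $\eta$. If $\nu+z$ has a nonzero sum, the factor of $p_{\rm tot}$ is $O(K^{-2N-2})$. Otherwise, the edges of $\tau$ with nonzero flow for $\nu+z$ form a balanced forest. There are at least $r(\nu+z)$ of them, none is in $\mathcal B$, and each gives $O(K^{-2})$. ∎

### B. The tree bound

**Lemma 2.** There are $\kappa$, $C$ and $M$, depending only on $H$, such that every normalized eigenfunction obeys

$$|\partial^\alpha\tilde\psi(p)|\le C(1+|E|)^M\,w(p),\qquad|\alpha|\le2.\tag{9}$$

*Proof.* We treat the energy term as a small perturbation outside a ball, in the spirit of Agmon's decay estimates [16].

For a bounded real Lipschitz function $f$, the eigenvalue equation gives $\langle f\psi,(H-E)f\psi\rangle=\|\psi\nabla f\|^2$. Apply this to truncations of $(1+|x|^2)^{n/2}$, and use $H\ge-\Delta/2+\Omega^2|x|^2-C$. By induction on $n$, every $x^\alpha\psi$ lies in the form domain, with a norm bounded by a polynomial in $|E|$. The same type of bound then holds for $\sup|\partial^\alpha\tilde\psi|\le\|x^\alpha\psi\|_1$.

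Let $\mathcal R=(D-\Omega^2\Delta_p)^{-1}$, whose kernel is positive by Mehler's formula. For large $\kappa$, Eq. (6) gives $(D-\Omega^2\Delta_p)w\ge Dw/2$, and therefore

$$\mathcal R(Dw)\le2w.\tag{10}$$

By Lemma 1(a), Eq. (6) and the form bound on $\delta$, we can also take $\kappa$ so large that

$$|f|\le w\ \Rightarrow\ |\mathcal Wf|\le Dw/8,\qquad\text{and}\qquad\pm\mathcal W\le D/8\ \text{ as forms}.$$

Put $R^2=8(|E|+\kappa^2)$. Since $\mathcal W$ commutes with derivatives, Eq. (2) shows that $u=\partial^\alpha\tilde\psi$ solves $u=Au+b$, where

$$A=\mathcal R\big[(E+\kappa^2)\mathbf 1_{|p|>R}-\mathcal W\big],\qquad b=\mathcal R\big[(E+\kappa^2)\mathbf 1_{|p|\le R}\,u-[\partial^\alpha,|p|^2]\tilde\psi\big].$$

Note that $|E+\kappa^2|\mathbf 1_{|p|>R}\le D/8$. Hence $A$ has norm at most $1/4$ on the form domain with norm $\langle f,\mathcal R^{-1}f\rangle^{1/2}$, so that $u=\sum_nA^nb$. By Eq. (10), $A$ also has norm at most $1/2$ for the norm $\sup|f|/w$.

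It remains to bound $b$ in this second norm. The first term in its bracket is at most $Dw$ times a polynomial in $|E|$, because $u$ is bounded and $1/w$ grows polynomially. The commutator vanishes for $\alpha=0$. Otherwise it contains lower derivatives of $\tilde\psi$ multiplied by at most one power of $p$, and obeys the same bound by induction on $|\alpha|$. Equation (10) completes the proof. ∎

Since the constants grow only polynomially with $E$, all the limits below pass from eigenstates to the allowed mixtures by dominated convergence.

### C. The forest formula

For $\sum_i\nu_i=0$, define

$$\Phi_\nu=\sum_{F\in\mathcal F(\nu)}a_F\,I_F\tilde\psi,\qquad a_F=\prod_{e\in F}\Big(-\frac{c}{\nu_e^2}\Big).\tag{11}$$

Since $-c/k^2$ is the Fourier transform of $c|x|/2$, each edge represents one two-body cusp. The theorem says that nothing else contributes at leading order, even when many particles meet.

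**Theorem 1.** Let $K\to\infty$ with $\nu$ and $s$ fixed.

(i) If $\sum_i\nu_i=0$, then $K^{2r(\nu)}\tilde\psi(K\nu+s)\to\Phi_\nu(s)$.

(ii) Let $X$ be a subspace and $l\le N$. Suppose that $r(\nu+z)\ge l$ for all $z\in X$, with equality exactly on a finite set $Z_l$. Then, for $p=K\nu+s+y$,

$$K^{2l}\tilde\psi(p)-\sum_{z\in Z_l}\Phi_{\nu+z}(p)\to0\tag{12}$$

as a function of $y$, in both $L^1(X)$ and $L^2(X)$. Terms with different $z$ become orthogonal.

*Proof.* We first show that (i), at the points $\nu+z$ with $z\in Z_l$, implies (ii). Enlarge the set $Z$ of Lemma 1 so that it contains $Z_l$. The two lemmas give

$$K^{2l}|\tilde\psi(p)|\le C\sum_{z\in Z}\eta(y-Kz).$$

At fixed $y'=y-Kz$, the quantity $K^{2l}\tilde\psi(p)$ tends to $\Phi_{\nu+z}(s+y')=\Phi_{\nu+z}(p)$ if $z\in Z_l$. For the other $z\in Z$ it tends to zero, by Eq. (7) with $X=\{0\}$. Since $\eta$ vanishes at infinity, it follows that $|\Phi_{\nu+z}(p)|\le C\eta(y-Kz)$, which gives the orthogonality. Bounded convergence proves Eq. (12) on balls of fixed radius around the points $Kz$. The tails of $\eta$ make the remainder uniformly small as that radius grows.

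We now prove (i) by induction on $r=r(\nu)$. The case $r=0$ means $\nu=0$ and is trivial. For $r\ge1$, the lemmas show that $\tilde\psi$, $\Delta\tilde\psi$ and $\mathcal U\tilde\psi$ are $O(K^{-2r})$ at $p=K\nu+s$. Equation (2) then gives

$$|\nu|^2K^{2r}\tilde\psi(p)=-2c\sum_{i<j}K^{2r-2}I_{ij}\tilde\psi(p)+o(1).\tag{13}$$

Let $z\in X=\mathbb R(e_i-e_j)$, and let $F'$ be balanced for $\nu+z$. If $F'$ connects $i$ to $j$, it is balanced for $\nu$. If not, it becomes so when the edge $ij$ is added. Hence $r(\nu+z)\ge r-1$.

The pairs $(z,F')$ with $r-1$ edges are in bijection with the forests $F=F'+ij\in\mathcal F(\nu)$ that contain $ij$. Indeed, $z$ is fixed by balancing the two sides of that edge. The flows on the other edges are the same for $F'$ and $F$. By the induction hypothesis we may use (ii) with $l=r-1$, and obtain

$$K^{2r-2}I_{ij}\tilde\psi(p)\to\sum_{F\in\mathcal F(\nu),\ F\ni ij}\Big(-\frac{\nu_{ij}^2}{c}\Big)a_F\,I_F\tilde\psi(s).$$

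The right side of Eq. (13) therefore tends to $\sum_F\big(2\sum_e\nu_e^2\big)a_FI_F\tilde\psi(s)$. It remains to show that

$$\sum_{F\in\mathcal F(\nu)}\Big(|\nu|^2-2\sum_{e\in F}\nu_e^2\Big)a_F\,I_F\tilde\psi=0.\tag{14}$$

At a vertex $v$, the entry $\nu_v$ is minus the sum of the totals carried by the branches attached to $v$. Square this relation and sum over $v$. The bracket in Eq. (14) becomes the sum, over pairs of edges that share a vertex, of twice the product of their two branch totals.

Deleting such a pair splits one component into three, with totals $A_1+A_2+A_3=0$. The three vertices involved can be reconnected in three ways, one for each choice of the shared vertex. The resulting forests all lie in $\mathcal F(\nu)$, have the same components, and have the same flows on the other edges. Their joint contribution to Eq. (14) is proportional to

$$\frac1{A_1A_2}+\frac1{A_2A_3}+\frac1{A_3A_1}=\frac{A_1+A_2+A_3}{A_1A_2A_3}=0.$$

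This proves Eq. (14). ∎

The last identity is the one familiar from the Calogero-Sutherland model [17]. The proof does not use integrability, which the trap breaks. The case $r=1$ is the asymptotic form used by Olshanii and Dunjko [11].

## IV. Correlations of arbitrary order

As a first application, we detect $n$ fast atoms and leave the others unobserved. For $B\subset\{1,\dots,n\}$, put $k_B=\sum_{j\in B}k_j$ and

$$t_B=\sum_{\text{trees on }B\cup\{\text{root}\}}\ \prod_e\Big(-\frac c{k_e^2}\Big),$$

where $k_e$ is the total momentum on the side of $e$ away from the root.

**Theorem 2.** Let $k_j=K\nu_j+s_j$, where no nonempty subset of $\nu_1,\dots,\nu_n$ sums to zero. Then, in norm,

$$\hat a(k_1)\cdots\hat a(k_n)|\psi\rangle=\sum_\pi:\prod_{B\in\pi}t_B\int dx\,e^{-ik_Bx}\hat\Psi^\dagger(x)\hat\Psi(x)^{|B|+1}:|\psi\rangle+o(K^{-2n}),\tag{15}$$

where $\pi$ runs over the partitions of $\{1,\dots,n\}$.

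*Proof.* Both sides vanish if $n>N$. Otherwise, pad $\nu$ and $s$ with zeros, and let $X$ be the space of momenta of the $N-n$ unobserved atoms.

Each component of a forest balanced for $\nu+z$ must contain an unobserved atom, so the forest has at least $n$ edges. It has exactly $n$ when each component contains exactly one unobserved atom, which we take as the root. Such a forest is balanced for exactly one $z$, in which each root recoils against its block $B$. Theorem 1(ii) thus applies with $l=n$.

The sum over trees at fixed blocks and roots gives $\prod_Bt_B$ to leading order. In the position representation of the unobserved atoms, $I_F\tilde\psi$ is $\psi$ with each block placed on its root, multiplied by the phases $e^{-ik_Bx_{\rm root}}$. The sum over distinct roots is the normal-ordered product in Eq. (15). ∎

Two terms interfere only if they have the same $z$, that is, if they give every unobserved atom the same recoil at order $K$. For $n=1$ we recover the known tail $G^{(1)}(k)\simeq c^2\mathcal C_2/k^4$ [11].

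When all momenta equal $k$, a block of size $j$ has $t_B=(-c/k^2)^j\theta_j$. Here $\theta_j$ is the sum, over rooted forests on $j$ labelled vertices, of the product of the inverse squared subtree sizes. Sums of this kind are known as hook-length formulas [18].

To evaluate it, write $\sum_j\theta_j\zeta^j/j!=e^{u(\zeta)}$, where $u$ generates single trees. Removing the root of a tree gives $(\zeta\partial_\zeta)^2u=\zeta e^u$. The unique power-series solution with $u(0)=0$ is $u=-2\ln(1-\zeta/2)$, so that $\theta_j=(j+1)!/2^j$.

Suppose that the unobserved atom $a$ is the root of a block of size $j_a\ge0$. There are $n!/\prod_aj_a!$ identical terms with these sizes, and their total coefficient is $n!\,(-c/2k^2)^n\prod_a(j_a+1)$. Different assignments of sizes are orthogonal in the limit. Grouping them by the number $m_j$ of blocks of size $j\ge1$, we obtain

$$\lim_{k\to\infty}g^{(n)}(k,\dots,k)=\frac{(n!)^2}{(4\mathcal C_2)^n}\sum_{m_1+2m_2+\dots=n}\Big\langle:\prod_j\frac{\big[(j+1)^2\hat{\mathcal C}_{j+1}\big]^{m_j}}{m_j!}:\Big\rangle.\tag{16}$$

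For example,

$$g^{(3)}\to\frac{6\langle:\hat{\mathcal C}_2^3:\rangle+\frac{81}{4}\langle:\hat{\mathcal C}_2\hat{\mathcal C}_3:\rangle+9\,\mathcal C_4}{\mathcal C_2^3}.$$

The chaotic value $n!$ is what remains of Eq. (16) if one keeps only the term $m_1=n$ and neglects the fluctuations of the contact.

## V. Two-body correlations in the trapped system

We can now describe the three regions of the correlation pattern: the background, the diagonal and the antidiagonal.

**Theorem 3.** As $k\to\infty$ with $q$, $Q$ and $\alpha\ne0,\pm1$ fixed,

$$g^{(2)}(k,\alpha k)\to\frac1{\mathcal C_2^2}\left[S(0)+\Big(1+\frac{1+\alpha^2}{(1+\alpha)^2}\Big)^2\mathcal C_3\right],\tag{17}$$

$$g^{(2)}\Big(k+\frac q2,\,k-\frac q2\Big)\to\frac{S(0)+S(q)+\frac94\,\mathcal C_3}{\mathcal C_2^2},\tag{18}$$

$$k^{-4}\,g^{(2)}\Big(k+\frac Q2,\,-k+\frac Q2\Big)\to\frac{P(Q)}{c^2\,\mathcal C_2^2}.\tag{19}$$

*Proof.* For $n=2$, Eq. (15) has two partitions. They are orthogonal in the limit, because one has two recoiling atoms and the other only one.

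The single block has

$$t_{\{1,2\}}=c^2\,\frac{k_1^2+k_2^2+k_3^2}{(k_1k_2k_3)^2},\qquad k_3=-k_1-k_2,$$

and contributes $t_{\{1,2\}}^2\mathcal C_3$ to $G^{(2)}$. The two separate blocks contribute $c^4S(0)/(k_1k_2)^4$. When $k_1-k_2=q$ stays finite, exchanging their two roots leaves the recoils unchanged at order $k$. The interference term carries the phase $e^{iq(x-y)}$, where $x$ and $y$ are the positions of the roots, and adds $c^4S(q)/(k_1k_2)^4$. Division by $G^{(1)}(k_1)G^{(1)}(k_2)$ gives Eqs. (17) and (18).

For Eq. (19), apply Theorem 1(ii) with $\nu=e_1-e_2$, the same $X$, and $l=1$. The only balanced forest with one edge is the edge $12$, at $z=0$. Hence

$$\hat a(k+Q/2)\,\hat a(-k+Q/2)|\psi\rangle=-\frac c{k^2}\int dx\,e^{-iQx}\hat\Psi^2(x)|\psi\rangle+o(k^{-2}).$$

Taking the squared norm gives the result. ∎

### A. The bunching peak

*Amplitude.* Since $S(q)\to0$ at large $q$, Eq. (18) gives

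$$\frac{\text{peak}}{\text{background}}=1+\frac{S(0)}{S(0)+\frac94\mathcal C_3}.\tag{20}$$

In equilibrium this is strictly below 2 for all $N\ge3$, all finite couplings and all temperatures. Two fast atoms that come from distinct pairs can be exchanged, and they bunch. Two that come from a single triple contribute at the same order $k^{-8}$, but only to the background. For $N=3$ one has $S=0$, and the peak is absent.

*Wavevector dependence.* The line shape is $S(q)$. The source whose size is measured by the HBT effect in the tail is thus the contact density. The wings of the peak obey

$$S(q)=-\frac{8c\,\mathcal C_4}{q^2}+o(q^{-2}).\tag{21}$$

To prove this, take $N\ge4$, since otherwise both sides vanish. Let $f(\xi)$ be $I_{12}I_{34}\tilde\psi$ at fixed $\xi=(p_1+p_2-p_3-p_4)/2$, regarded as an $L^2$ function of $p_1+\dots+p_4$ and $p_5,\dots,p_N$. Then

$$S(q)=\frac{N!}{(N-4)!}\int\frac{d\xi}{2\pi}\,\langle f(\xi+q),f(\xi)\rangle,\qquad\int\frac{d\xi}{2\pi}f(\xi)=f_4\equiv I_{12}I_{23}I_{34}\tilde\psi.$$

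Apply Theorem 1(ii) with $\nu=\pm(e_1-e_3)$, $X=\{p_1+p_2=p_3+p_4\}$ and $l=1$, and integrate along $e_1-e_2$ and $e_3-e_4$. The error still tends to zero in $L^2$, because it tends to zero in $L^1$ and stays bounded by Lemma 1(b).

Each of the four edges that join $\{1,2\}$ to $\{3,4\}$ contributes $-cf_4$ to $\xi^2f(\xi)$. Edges to the other atoms give terms that move off to infinity and tend weakly to zero. Thus $\|f(\xi)\|\le C/(1+\xi^2)$, and $\xi^2f(\xi)\to-4cf_4$ weakly. Now split the integral for $S$ at $\xi=-q/2$. By dominated convergence, each half of $q^2S(q)$ tends to $-4c\,\mathcal C_4$, which proves Eq. (21).

For $c>0$ and $N\ge4$, the equilibrium correlation therefore approaches its background from below. Bogoliubov theory cannot produce this, since its peak is a squared modulus. Equation (21) also shows that the exact peak has no root-mean-square (rms) width at finite $N$.

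### B. The opposite-momentum peak

*Amplitude.* By Eq. (19), the $k^4$ growth found in Bogoliubov theory [7] holds at every finite coupling and temperature. It requires no condensate.

*Wavevector dependence.* The line shape is $P(Q)$, whose wings obey

$$P(Q)=\frac{4c^2\,\mathcal C_3}{Q^4}+o(Q^{-4}).\tag{22}$$

To see this, apply Theorem 1(ii) with $\nu=\pm e_1$, $X=\{p_1+p_2=0\}$ and $l=1$. The contributing edges are $1b$ and $2b$ with $b\ge3$. Integrating along $e_1-e_2$ as above gives

$$I_{12}\tilde\psi=-\frac{2c}{Q^2}\sum_{b\ge3}I_{12}I_{1b}\tilde\psi+o(Q^{-2})$$

in $L^2$ of the unobserved momenta. The $N-2$ terms become orthogonal, and Eq. (22) follows. Inserted in Eq. (19), it matches the divergence of Eq. (17) at $\alpha\to-1$.

The rms width $\Delta Q$ of this peak is therefore finite. The kernel in Eq. (4), divided by $\mathcal C_2$, is a density matrix. The uncertainty relation then gives $\Delta Q\ge1/(2\Delta x)$, where $\Delta x$ is the rms size of the contact density. In general, the size only bounds the linewidth from below.

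*Temperature dependence.* For $U=0$, the canonical state is a product of a centre-of-mass state and a relative state. The function $I_{12}\tilde\psi$ factorizes in the same way. In the distribution $P/\mathcal C_2$, the pair momentum is therefore the sum of $2p_{\rm tot}/N$ and an independent relative variable.

The total momentum is Gaussian, with variance $(N\Omega/2)\coth\beta\Omega$. Hence $P$ is the convolution of a positive measure with a Gaussian, and in physical units

$$\Delta Q^2\ge\frac{1}{N\ell_0^2}\coth\frac{\hbar\omega_x}{2k_BT},\qquad\ell_0^2=\frac{\hbar}{2m\omega_x}.\tag{23}$$

At fixed $N$, the peak thus broadens without bound as $T$ grows, whatever the coupling. The weak temperature dependence found in [7] relies on the limit $N\to\infty$, in which this bound vanishes.

### C. The weakly interacting condensate

We finally evaluate the line shapes in the regime of [7]. Take $U=0$ and $c=\gamma/(N-1)$, and let $N\to\infty$ at fixed $\gamma>0$ and $T\ge0$. Let $\phi$ be the unique positive normalized minimizer of $\int(|\phi'|^2+\Omega^2x^2|\phi|^2+\gamma|\phi|^4)$.

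**Theorem 4.** In this limit, the right sides of Eqs. (18) and (19) tend respectively to

$$1+\frac{\left|\int\phi^4e^{iqx}dx\right|^2}{\left(\int\phi^4dx\right)^2}\qquad\text{and}\qquad\frac{\left|\int\phi^2e^{iQx}dx\right|^2}{\gamma^2\left(\int\phi^4dx\right)^2}.\tag{24}$$

*Proof.* We use the mean-field theorem of Lewin, Nam and Rougerie [19, Sec. 3]. It applies to a confining one-body Hamiltonian with finite partition function and a nonnegative, form-bounded pair interaction scaled by $1/(N-1)$. When the minimizer is unique, it states that each reduced density matrix of the ground state, or of the canonical state at fixed $T$, converges in trace norm to the projector on the corresponding tensor power of $\phi$.

The contact operators are unbounded, so we also need a uniform estimate. We obtain it by a variant of the energy estimates of [20]. Let $h=-\partial^2+\Omega^2x^2+1$, and shift $E$ by $N$ accordingly. Then $1\le\langle h_1\rangle\le E/N$ in an eigenstate. The trace inequality gives $\delta(x_i-x_j)\le C_\sigma h_j^\sigma$ for $1/2<\sigma\le1$.

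Test the eigenvalue equation against $J\psi$, with $J=\min(h_1,\Lambda)^{1/5}$. The interaction terms that do not involve particle 1 are nonnegative. Each of the others obeys

$$|\langle J\psi,\delta(x_1-x_j)\psi\rangle|\le C\langle h_1^{2/5}h_j^{3/5}\rangle^{1/2}\langle h_j^{3/5}\rangle^{1/2}\le C\langle h_1\rangle.$$

It follows that $(N-1)\langle Jh_2\rangle\le(E+C\gamma)E/N$. Letting $\Lambda\to\infty$ and using Bose symmetry,

$$\langle(h_1h_2)^{3/5}\rangle\le\langle h_1^{1/5}h_2\rangle\le C(E/N)^2.\tag{25}$$

The thermal average of the right side is bounded uniformly in $N$. Indeed, $H\ge\sum_jh_j$ and the ground-state energy is $O(N)$, so that $\langle e^{\beta H/2}\rangle\le e^{CN}$.

The few-body forms that define $\mathcal C_2$, $\mathcal C_3$, $S$ and $P$ are each dominated by $C(h_ih_j)^{11/20}$ for a suitable pair $i\ne j$. For the first three, this follows from the trace inequality. For $P$, one also applies the Cauchy-Schwarz inequality in the pair position, with the weight $(1+x^2)^{11/20}\le Ch^{11/20}$.

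Cut these forms off at $h_i,h_j\le\Lambda$. They become bounded operators, to which trace-norm convergence applies. Since $11/20<3/5$, Eq. (25) makes the cutoff error vanish as $\Lambda\to\infty$, uniformly in $N$. Therefore

$$\frac{\mathcal C_2}{N^2}\to\int\phi^4,\qquad\frac{S(q)}{N^4}\to\Big|\int\phi^4e^{iqx}\Big|^2,\qquad\frac{P(Q)}{N^2}\to\Big|\int\phi^2e^{iQx}\Big|^2,$$

while $\mathcal C_3=O(N^3)$. This proves Eq. (24). ∎

Both limits are independent of temperature. The bunching amplitude tends to 2, and the three-body term is of relative order $1/N$.

*System-size dependence.* In the Thomas-Fermi limit, $\phi^2$ tends, after rescaling, to the parabola $(3/4L)(1-x^2/L^2)_+$ in $L^1$ and $L^2$. In terms of spherical Bessel functions, the line shapes in Eq. (24), normalized to unit height, become

$$\left[\frac{15\,j_2(qL)}{(qL)^2}\right]^2\qquad\text{and}\qquad\left[\frac{3\,j_1(QL)}{QL}\right]^2.\tag{26}$$

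By Parseval's identity, the variance of a profile $|\tilde f|^2$ is $\int f'^2/\int f^2$. For $f=(1-u^2)^2$ on $[-1,1]$ this is $(256/105)/(256/315)=3$. For $f=1-u^2$ it is $(8/3)/(16/15)=5/2$.

Reference [7] measures the widths in the variables $q/2$ and $Q/2$. In that convention, the rms widths of the bunching and opposite-momentum peaks are

$$\sigma_{\rm N}=\frac{\sqrt3}{2L},\qquad\sigma_{\rm A}=\frac{\sqrt{10}}{4L},\qquad\frac{\sigma_{\rm A}}{\sigma_{\rm N}}=\sqrt{\frac56}.\tag{27}$$

The chemical potential $11.2\,\hbar\omega_x$ used in [7] corresponds to $L=6.69\,\ell_0$. Equation (27) then gives $\sigma_{\rm N}\ell_0=0.129$ and $\sigma_{\rm N}L=0.866$, to be compared with the reported numerical values $0.13$ and $0.9$. It also accounts for the smaller prefactor found there for the opposite-momentum peak. We take $k\to\infty$ before $N\to\infty$, the reverse of the order in [7], so this agreement is an independent check.

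## VI. Conclusion

We have derived the leading large-momentum form of the eigenfunctions of trapped one-dimensional bosons along every direction of momentum space. From it we obtained the two-body correlation pattern of the tail, and the bunching amplitude of every order, at any finite coupling and any temperature.

On the diagonal, the peak is the structure factor of the contact density. Triples of atoms lower its contrast, and quadruples fix its wings. On the antidiagonal, the peak is the momentum distribution of pairs in contact, and triples fix its wings. The amplitude 2 and the linewidths proportional to $1/L$ of Ref. [7] emerge in the mean-field limit, with the prefactors of Eq. (27). The departures from them should be most visible in samples of few atoms.

Our error terms are not uniform in $N$ or $c$. The results therefore do not cover the thermally populated intermediate momenta studied in [7], the strictly impenetrable gas of [10], or the three-dimensional experiments [4–6]. A natural next step is to make the tree bound uniform in the atom number, which would locate the onset of the asymptotic regime in large clouds.
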